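\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\newcommand{\Step}{\texttt{Step}}
\newcommand{\Single}{\texttt{SingleAGM}}
\newcommand{\Relay}{\texttt{RelayAGM}}
\newcommand{\fhard}{f_{\textup{hard}}}

\begin{document}

\title{The Limit of Acceleration for Smooth Convex Optimization with Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
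\maketitle

\begin{abstract}
Accelerated methods minimize an $L$-smooth convex function with $\mu$-quadratic growth at a rate of the form $\exp(-\beta n\sqrt{\mu/L})$. We prove that no deterministic first-order method has an exponent $\beta$ above an explicit constant $\beta_\star\in(0.854,0.856)$. In particular, Nesterov's rate ($\beta=1$) and the optimal strongly convex rate ($\beta=2$) are both unattainable. The constant $\beta_\star$ is exact when the minimizer is unique and a bounded number of gradients may be evaluated per iteration. With one gradient per iteration and an arbitrary solution set, we attain $2\sqrt2-2\approx0.828$, which leaves a gap of at most $3.3\%$. The lower bound adapts Wang's technique of gluing a hard function from its restrictions to coordinate subspaces.
\end{abstract}

\section{Introduction}

This paper asks how fast a first-order method can minimize a convex function $f:\R^d\to\R$ that has an $L$-Lipschitz gradient and satisfies the quadratic growth condition
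\begin{equation}
\label{eq:qg}
f(x)-f_\star\geq\frac{\mu}{2}\dist(x,X_\star)^2\qquad\forall x\in\R^d.
\end{equation}
Here $X_\star\neq\varnothing$ is the set of minimizers, $f_\star$ is the optimal value, and norms are Euclidean. We write $\kappa=L/\mu$.

Quadratic growth is the standard substitute for strong convexity~\cite{necoara,bolte}. It covers, for example, rank-deficient least squares and every smooth convex function satisfying the Polyak--\L{}ojasiewicz inequality. Under either assumption, accelerated methods reduce the objective gap and the squared distance to $X_\star$ like
\begin{equation*}
\exp\left(-\beta n/\sqrt\kappa\right)
\end{equation*}
for large $\kappa$. We call $\beta$ the \emph{exponent} of the method. The number of iterations needed for high accuracy is inversely proportional to it.

For strongly convex functions, the optimal exponent is known. Nesterov's classical guarantee has exponent $1$~\cite{nesterov}, the triple momentum method and ITEM have exponent $2$~\cite{tmm,item}, and Drori and Taylor~\cite{droritaylor} showed that $2$ cannot be improved.

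Under quadratic growth, the known exponents are much smaller. Restarting the fast gradient method gives $1/e\approx0.368$~\cite{necoara}, and the same argument applied to the optimized gradient method~\cite{ogm} gives $\sqrt2/e\approx0.520$. Without restarts, a constant momentum parameter gives $2/(3\sqrt3)\approx0.385$~\cite{adlr}. If the minimizer is unique, the heavy-ball scheme of Aujol, Dossal and Rondepierre~\cite{adr} gives $2-\sqrt2\approx0.586$. To our knowledge, the only obstruction available so far is the bound $\beta\leq2$ inherited from the strongly convex subclass; recent exact optimality results~\cite{drori26,gjp} address other performance criteria and initial conditions. It has thus been open whether quadratic growth is any harder than strong convexity, and whether Nesterov's exponent can be recovered under \eqref{eq:qg}.

To separate the two classes, one needs a function that reveals one coordinate per query and satisfies \eqref{eq:qg} everywhere without being $\mu$-strongly convex. Wang~\cite{wang} overcame the analogous difficulty for nonsmooth Lipschitz functions. That construction restricts a radial function to each coordinate subspace, extends each restriction into one more coordinate by tilting its tangent planes, and takes the maximum of these extensions and the radial function. We follow the same plan, but smoothness creates a new obstacle. In Wang's function all later pieces tie on each subspace, and the oracle hides them by its choice of subgradient. A smooth function offers no such choice, so consecutive pieces must be separated by a margin. We therefore use a different radial function on each subspace. Asking for the smallest sufficient margin leads to a differential equation, and its solution also supplies the coefficients of a matching algorithm.

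\subsection{Setup, contributions, and outline}

Let $0<\mu<L$ and $D>0$. We write $\cF_{\mu,L,D}$ for the set of instances $(f,x_0)$, in any dimension, such that
\begin{itemize}
\item $f$ is convex, has an $L$-Lipschitz gradient, and attains its minimum,
\item $f$ satisfies \eqref{eq:qg}, and
\item $\dist(x_0,X_\star)\leq D$.
\end{itemize}
The subclass with a unique minimizer $x_\star$ is denoted $\cU_{\mu,L,D}$.

A method proceeds in \emph{rounds}. In each round it chooses at most $K$ points and receives the value and gradient of $f$ at each of them, as in~\cite{nemirovski}. The usual sequential model is $K=1$. An exponent $\beta$ is \emph{attainable} on a class with $K$ queries per round if the following holds for all large $\kappa$: there is a constant $C$, possibly depending on $\kappa$, such that for every $n$ some deterministic $n$-round method returns a point $x_n$ with
\begin{equation*}
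\dist(x_n,X_\star)^2\leq Ce^{-\beta n/\sqrt\kappa}D^2
\end{equation*}
on every instance of the class. Since $f-f_\star$ lies between $\frac\mu2\dist(\cdot,X_\star)^2$ and $\frac L2\dist(\cdot,X_\star)^2$, measuring the objective gap instead gives the same exponents.

Our results are stated in terms of the power series
\begin{equation}
\label{eq:series}
B(s)=\sum_{n\geq1}b_ns^n,\qquad b_1=\frac13,\qquad b_n=\frac{n+1}{2n+1}\sum_{i=1}^{n-1}b_ib_{n-i}\quad\forall n\geq2.
\end{equation}
Let $s_\star$ be its radius of convergence and set
\begin{equation*}
\beta_\star=1/\sqrt{s_\star}.
\end{equation*}
The facts we need about this series are proved in the appendix.

\begin{lemma}
\label{lem:constant}
We have $0.854<\beta_\star<0.8554$. The function $B$ increases from $0$ to $1$ on $[0,s_\star)$ and satisfies
\begin{equation}
\label{eq:odeB}
(1-B)(B+2sB')=s.
\end{equation}
The function $Y=(1-B)^2$ is positive, decreasing and strictly concave on $[0,s_\star)$, and satisfies
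\begin{equation}
\label{eq:odeY}
Y+sY'+s=\sqrt Y.
\end{equation}
\end{lemma}

Section~\ref{sec:upper} presents two methods built from a single step. \Single{} uses one gradient per round and attains every exponent below $2\sqrt2-2$ on all of $\cF_{\mu,L,D}$ (Theorem~\ref{thm:single}). \Relay{} attains every exponent below $\beta_\star$ on $\cU_{\mu,L,D}$, with a number of gradients per round that does not depend on $\kappa$, $n$ or $d$ (Theorem~\ref{thm:relay}).

Section~\ref{sec:lower} contains the main result: no exponent above $\beta_\star$ is attainable, for any $K$, even on $\cU_{\mu,L,D}$ and even when $f_\star$ is known (Theorem~\ref{thm:lower}). Quadratic growth is therefore strictly harder than strong convexity, by a factor of more than $2.3$ in the iteration count, and Nesterov's exponent is out of reach. Theorems~\ref{thm:relay} and~\ref{thm:lower} together identify $\beta_\star$ as the optimal exponent on $\cU_{\mu,L,D}$ for methods with boundedly many queries per round. For $K=1$ we do not determine the exact value, but only show that it lies in $[2\sqrt2-2,\beta_\star]$.

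In all constructions and proofs we rescale so that $L=D=1$ and $f_\star=0$. Then $\mu=1/\kappa$, and we abbreviate
\begin{equation*}
m=\frac{\mu}{2(1-\mu)}.
\end{equation*}

\section{Upper bounds}
\label{sec:upper}

As in analyses of the optimized gradient method~\cite{ogm,ppr}, we record a query by the result of a gradient step. Call $(x,v)$ a \emph{pair} if, for some $y\in\R^d$,
\begin{equation*}
x=y-\nabla f(y)\qquad\text{and}\qquad v=f(y)-\tfrac12\norm{\nabla f(y)}^2.
\end{equation*}
We call $\nabla f(y)$ the gradient of the pair. Note that $(p,0)$ is a pair for every $p\in X_\star$. The values $v$ appear only in the analysis.

\begin{lemma}
\label{lem:pairs}
Let $(x,v)$ and $(x',v')$ be pairs, and let $g'$ be the gradient of the second. Then
\begin{equation*}
v'-v\leq\ip{g',x'-x},\qquad v\geq f(x),\qquad v\geq m\dist(x,X_\star)^2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $y,y'$ generate the two pairs and let $g=\nabla f(y)$. The first claim rearranges the standard inequality $f(y)\geq f(y')+\ip{g',y-y'}+\frac12\norm{g-g'}^2$ \cite[Theorem 2.1.5]{nesterov}.

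Smoothness gives $f(w)\leq v+\frac12\norm{w-x}^2$ for all $w$, and the second claim is the case $w=x$. For the third, let $p$ be the projection of $x$ onto $X_\star$ and take $w=p+(x-p)/(1-\mu)$. The projection of $w$ is also $p$, so \eqref{eq:qg} gives
\begin{equation*}
v\geq\frac{\mu-\mu^2}{2(1-\mu)^2}\norm{x-p}^2=m\norm{x-p}^2.\qedhere
\end{equation*}
\end{proof}

Given weights $0\leq A\leq A'\leq1$ with $A'>0$, define
\begin{equation*}
\tau=1-\frac A{A'}-2mA,\quad\tau'=1-\frac A{A'}+2mA',\quad\eta=\frac2{A'}+2m,\quad c=\frac{\tau^2}{2\eta},\quad c'=\frac{\tau'^2}{2\eta}.
\end{equation*}
These satisfy $\tau'>0$ and
\begin{equation}
\label{eq:coeffs}
\tau+\tau'=\eta(A'-A),\qquad c'-c=m(A'^2-A^2),\qquad c\leq A'\tau^2/4.
\end{equation}
Both of our methods are built from the following map $(x,z)\mapsto(x',z')$, which costs one gradient:
\begin{equation*}
\Step(A,A'):\qquad y=(1-\tau)x+\tau z,\qquad x'=y-\nabla f(y),\qquad z'=\frac{\eta(A'x'-Ax)-\tau z}{\tau'}.
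\end{equation*}
By \eqref{eq:coeffs}, $z'$ is an affine combination of $x'$, $x$ and $z$. When $A=0$, the input $x$ is not used.

\begin{lemma}
\label{lem:step}
Let $(x,v)$ be a pair and $z\in\R^d$. Apply $\Step(A,A')$, and let $(x',v')$ be the pair generated by $y$. Then for every $p\in X_\star$,
\begin{equation}
\label{eq:step}
A'v'-mA'^2\norm{x'-p}^2+c'\norm{z'-p}^2\leq Av-mA^2\norm{x-p}^2+c\norm{z-p}^2.
\end{equation}
\end{lemma}
\begin{proof}
Translate so that $p=0$. Put $u=A'x'-Ax$ and $g=\nabla f(y)$. Applying Lemma~\ref{lem:pairs} to $(x,v)$ and to $(0,0)$ gives
\begin{equation*}
A'v'-Av=A(v'-v)+(A'-A)v'\leq\ip{g,u}.
\end{equation*}
We also have $g=y-x'=\tau z-u/A'+2mAx$ and $A'^2\norm{x'}^2-A^2\norm x^2=\ip{u+2Ax,u}$. Therefore
\begin{align*}
A'v'-Av-m\left(A'^2\norm{x'}^2-A^2\norm x^2\right)&\leq\tau\ip{z,u}-\frac\eta2\norm u^2\\
&=\frac{\tau^2\norm z^2-\norm{\eta u-\tau z}^2}{2\eta}=c\norm z^2-c'\norm{z'}^2.\qedhere
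\end{align*}
\end{proof}

Our first method repeats one fixed step. Let $A=1-1/\sqrt2$ and $A'=(1+\sqrt{2\mu})A$, and set
\begin{equation*}
\Single:\qquad x_1=z_1=x_0-\nabla f(x_0),\qquad(x_{n+1},z_{n+1})=\Step(A,A')(x_n,z_n).
\end{equation*}

\begin{theorem}
\label{thm:single}
Suppose $\kappa\geq2$ and $(f,x_0)\in\cF_{\mu,L,D}$. For all $n\geq1$, the iterates of \Single{} satisfy
\begin{equation*}
f(x_n)-f_\star\leq2\sqrt2\,\Lambda^{-(n-1)}\left(f(x_0)-f_\star\right),\qquad\text{where}\quad\Lambda=1+(2\sqrt2-2)\left(\frac1{\sqrt\kappa}-\frac1\kappa\right).
\end{equation*}
\end{theorem}
\begin{proof}
Put $\nu=\sqrt{2\mu}\leq1$. We have $A'<1$ and $\mu\leq2m\leq\nu^2$. Hence $\tau=\frac\nu{1+\nu}-2mA$ satisfies $0<\tau\leq\frac\nu{1+\nu}$. Direct computation gives
\begin{equation}
\label{eq:Lambda}
\frac{A'(1-A')}{A(1-A)}=(1+\nu)\left(1-(\sqrt2-1)\nu\right)=\Lambda,\qquad
\frac{c'}c=\left(1+\frac{2m(A+A')}\tau\right)^2\geq1+2\nu A\geq\Lambda.
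\end{equation}

Let $(x_n,v_n)$ be the pairs produced by the method, and let $p_n$ be the projection of $x_n$ onto $X_\star$. Write $E_n(p)$ and $E_n'(p)$ for the right and left sides of \eqref{eq:step} in the step from $n$ to $n+1$.

We first move the reference point from $p_n$ to $p_{n+1}$. Consider $\Gamma=(\tau'E_n+\tau E_n')/(\tau+\tau')$. By Lemma~\ref{lem:step}, $E_n'\leq\Gamma\leq E_n$ on $X_\star$. Expand $\Gamma$ as a quadratic in $p$ and substitute the formula for $z_{n+1}$. The terms $\ip{z_n,p}$ cancel, and what remains is
\begin{equation*}
(\tau+\tau')\Gamma(p)=\frac{\tau(A'-A)}2\norm{x_{n+1}-p}^2-\tau'\left(mA^2+\frac{\tau A}2\right)\norm{x_n-p}^2+\text{const}.
\end{equation*}
Replacing $p_n$ by $p_{n+1}$ cannot increase the first norm or decrease the second. Thus
\begin{equation*}
E_n'(p_{n+1})\leq\Gamma(p_{n+1})\leq\Gamma(p_n)\leq E_n(p_n).
\end{equation*}

Next we use quadratic growth. Let $\delta=\norm{x_{n+1}-p_{n+1}}$, so that $v_{n+1}\geq m\delta^2$. By \eqref{eq:Lambda}, we have $A'\geq\Lambda A$ and $c'\geq\Lambda c$, and so
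\begin{align*}
E_n'(p_{n+1})-\Lambda E_{n+1}(p_{n+1})&\geq(A'-\Lambda A)v_{n+1}-m(A'^2-\Lambda A^2)\delta^2\\
&\geq m\delta^2\left(A'(1-A')-\Lambda A(1-A)\right)=0.
\end{align*}
It follows that $E_n(p_n)\leq\Lambda^{-(n-1)}E_1(p_1)$.

Finally, Lemma~\ref{lem:pairs} gives $E_n(p_n)\geq A(1-A)v_n\geq A(1-A)f(x_n)$. Since $z_1=x_1$ and $c\leq A\nu^2/4\leq Am$, it also gives $E_1(p_1)\leq2Av_1\leq2Af(x_0)$. The claim follows because $2/(1-A)=2\sqrt2$.
\end{proof}

\begin{remark}
Potentials with a negative distance term were used under quadratic growth in~\cite{adr}, and reference points that follow the projection of the iterate were used in~\cite{adlr}. The exponent $2\sqrt2-2$ is the exponent of~\cite{adr} multiplied by $\sqrt2$, the gain typical of optimized gradient methods~\cite{ogm,ppr}. The averaged potential $\Gamma$ removes the uniqueness assumption at no cost.
\end{remark}

Lemma~\ref{lem:step} can be read as an exchange: a step borrows weight $c$ from a bound on $\norm{z-x_\star}^2$ and returns the larger weight $c'$. Our second method runs several staggered sequences of steps that all borrow from a common point $z_n$.

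The method has parameters $h>0$, a positive integer $\ell$, and weights $0=A_0<A_1\leq\dots\leq A_M=1$. For $j<M$, let $c_j,c_j'$ be the coefficients of $\Step(A_j,A_{j+1})$. For $j\geq M$, set $A_j=1$ and $c_j=0$. Put $\omega_i=e^{hi\ell}$ for $i\in\mathbb Z$, and
\begin{equation*}
W_n=m\sum_{i<0}\omega_i+m\sum_{0\leq i\leq n/\ell}\omega_iA_{n-i\ell}^2.
\end{equation*}
Sequence $i\geq0$ has \emph{age} $j=n-i\ell$ in round $n=0,1,\dots$, and is \emph{active} if $0\leq j<M$. Start from $z_0=x_0$. In round $n$, every active sequence applies $\Step(A_j,A_{j+1})$ to its own point $x^i$ and the common point $z_n$. It obtains a new point $x^i$ and a proposal $z^i$. Then
\begin{equation*}
\Relay:\qquad z_{n+1}=\frac1{W_{n+1}}\left[\left(W_n-\sum_{i\text{ active}}\omega_ic_{n-i\ell}\right)z_n+\sum_{i\text{ active}}\omega_ic'_{n-i\ell}\,z^i\right].
\end{equation*}
Each round uses at most $\lceil M/\ell\rceil$ gradients. The weights $A_j$ will be sampled from the following profile, which the appendix constructs from $B$.

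\begin{lemma}
\label{lem:profile}
For each $\beta\in(0,\beta_\star)$, there are $T>0$ and a continuous, nondecreasing, piecewise $C^1$ function $k:[0,\infty)\to[0,1]$ that vanishes exactly at $0$, equals $1$ on $[T,\infty)$, and satisfies
\begin{equation*}
2\beta^2\int_0^\infty e^{-t}k'(t)^2\,dt<\int_0^\infty e^{-t}k(t)^4\,dt.
\end{equation*}
\end{lemma}

\begin{theorem}
\label{thm:relay}
For each $\beta\in(0,\beta_\star)$, there are constants $K,C,\kappa_0$ with the following property. If $\kappa\geq\kappa_0$, the parameters of \Relay{} can be chosen so that it uses at most $K$ gradients per round and, for all $(f,x_0)\in\cU_{\mu,L,D}$ and $n\geq0$,
\begin{equation*}
\norm{z_n-x_\star}^2\leq Ce^{-\beta n/\sqrt\kappa}D^2.
\end{equation*}
\end{theorem}
\begin{proof}
Take $k$ and $T$ from Lemma~\ref{lem:profile}. Set $h=\beta\sqrt\mu$, $M=\lceil T/h\rceil$ and $A_j=k(jh)^2$. We claim that there is $\delta\in(0,1]$, depending only on $\beta$, such that whenever $\ell h\leq\delta$,
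\begin{equation}
\label{eq:budget}
\sum_{j\geq0,\ j\equiv n\bmod\ell}e^{-hj}c_j\leq m\sum_{j\geq0,\ j\equiv n\bmod\ell}e^{-hj}A_j^2\qquad\forall n.
\end{equation}
For any step, $\sqrt{A'}\,|\tau|\leq2(\sqrt{A'}-\sqrt A)+2m$. Together with \eqref{eq:coeffs} and $h^2/m\leq2\beta^2$, this gives
\begin{equation*}
\frac{c_j}m\leq2\beta^2\left(\frac{k(jh+h)-k(jh)}h+\frac mh\right)^2\qquad\forall j<M.
\end{equation*}
Multiply \eqref{eq:budget} by $\ell h/m$ and insert this bound for the terms with $j<M$. As $\ell h\to0$ we also have $h\to0$ and $m/h\to0$. The two sides then converge, as Riemann sums of mesh $\ell h$ and uniformly in $n$, to the two sides of the strict inequality in Lemma~\ref{lem:profile}. This proves the claim.

Choose $\kappa_0$ so that $h\leq\delta/2$, and set $\ell=\lfloor\delta/h\rfloor$. Then \eqref{eq:budget} holds and $\lceil M/\ell\rceil\leq2(T+1)/\delta+1$, which provides $K$.

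Multiplying \eqref{eq:budget} by $e^{hn}$ and using $A_j\leq1$ for $j>n$ shows that $\sum_{i\text{ active}}\omega_ic_{n-i\ell}\leq W_n$. By \eqref{eq:coeffs},
\begin{equation*}
W_{n+1}-W_n=\sum_{i\text{ active}}\omega_i\left(c'_{n-i\ell}-c_{n-i\ell}\right).
\end{equation*}
Hence $z_{n+1}$ is a convex combination of $z_n$ and the proposals.

If sequence $i$ has age $j\geq1$ at the start of round $n$ and its latest pair is $(x^i,v^i)$, let $e_{i,n}=A_jv^i-mA_j^2\norm{x^i-x_\star}^2$. Otherwise let $e_{i,n}=0$. Since the minimizer is unique, Lemma~\ref{lem:pairs} gives $e_{i,n}\geq0$. Convexity of the squared norm and Lemma~\ref{lem:step}, summed over the active sequences with weights $\omega_i$, show that
\begin{equation*}
W_n\norm{z_n-x_\star}^2+\sum_{i\geq0}\omega_ie_{i,n}
\end{equation*}
is nonincreasing in $n$. Therefore $\norm{z_n-x_\star}^2\leq W_0/W_n$. Finally,
\begin{equation*}
W_n\geq m\sum_{i\in\mathbb Z:\ i\ell\leq n-M}\omega_i\geq e^{h(n-M)}W_0,
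\end{equation*}
so the theorem holds with $C=e^{T+1}$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

We now show that the exponent in Theorem~\ref{thm:relay} cannot be improved. Call a method a \emph{span method} if each of its queries and outputs lies in $x_0$ plus the span of the gradients received in earlier rounds.

\begin{theorem}
\label{thm:lower}
For each $\beta>\beta_\star$, there is $\kappa_0$ such that the following holds for all $\kappa\geq\kappa_0$ and $N\geq1$. There is an instance $(\fhard,0)\in\cU_{\mu,L,D}$ on $\R^{N+1}$ with $f_\star=0$ on which the output $x_n$ of any span method after $n$ rounds satisfies
\begin{equation}
\label{eq:lower}
\norm{x_n-x_\star}^2\geq\left(1-\frac\beta{\sqrt\kappa}\right)^nD^2\qquad\forall n=0,\dots,N,
\end{equation}
regardless of the number of queries per round. Moreover, for any deterministic method with $K$ queries per round, \eqref{eq:lower} holds on some instance of $\cU_{\mu,L,D}$ with $f_\star=0$ in dimension $(K+2)(N+1)$.
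\end{theorem}

Fix $\beta>\beta_\star$ and $\bar s\in(1/\beta^2,s_\star)$. Set
\begin{equation*}
\epsilon=\beta\sqrt\mu,\qquad\rho=1-\epsilon,\qquad\Delta_n=\rho^{n/2},\qquad\gamma=m/\bar s,
\end{equation*}
where $\mu$ is small enough that $\rho>0$. Let $S_n\subseteq\R^{N+1}$ be the span of the first $n$ coordinate vectors. As in~\cite{wang}, we choose the minimizer so that its tails telescope:
\begin{equation*}
x_\star=\left(\sqrt\epsilon\,\Delta_0,\dots,\sqrt\epsilon\,\Delta_{N-1},\Delta_N\right),\qquad\text{so that}\qquad\dist(x_\star,S_n)=\Delta_n\quad\forall n=0,\dots,N.
\end{equation*}

Our radial functions are rescalings of the profile
\begin{equation*}
H(r)=\max_{0\leq s\leq\bar s}\left\{sr+2Y(s)\right\}.
\end{equation*}
Since $Y$ is strictly concave, the maximizer $s(r)$ is unique and $H'(r)=s(r)$. The maximizer is continuous and nondecreasing in $r$, and equals $\bar s$ for large $r$. Consequently
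\begin{equation*}
w(r)=\sqrt{Y(s(r))}\in(0,1]
\end{equation*}
is continuous, nonincreasing and eventually constant. The differential equation enters only through the next lemma.

\begin{lemma}
\label{lem:intercept}
For all $r\geq0$,
\begin{equation*}
H(r)-2(r-1)H'(r)=2w(r)^2+(2-r)s(r)\leq2w(r).
\end{equation*}
\end{lemma}
\begin{proof}
The equality follows from $H(r)=s(r)r+2w(r)^2$. Write $s=s(r)$. If $s=0$, then $w(r)=1$ and the inequality is an equality. If $s>0$, optimality gives $r+2Y'(s)\geq0$. The middle expression is then at most $2\left(Y(s)+s+sY'(s)\right)$, which equals $2w(r)$ by \eqref{eq:odeY}.
\end{proof}

We can now fix $\kappa_0$. As $\mu\to0$, we have $2\gamma/\epsilon^2\to1/(\beta^2\bar s)<1$ and $2\gamma/\epsilon\to0$. The properties of $w$ listed above imply $w(r/\rho)/w(r)\to1$ uniformly in $r\geq1$. We choose $\kappa_0$ so that, for $\kappa\geq\kappa_0$,
\begin{equation}
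\label{eq:small}
\left(1-\frac{2\gamma}\epsilon\right)\epsilon\,w(r/\rho)\geq\frac{2\gamma}\epsilon\,w(r)\qquad\forall r\geq1.
\end{equation}
In particular, $2\gamma/\epsilon<1$.

For $n=0,\dots,N$, define the radial function
\begin{equation*}
Q_n(x)=\gamma\Delta_n^2\,H\!\left(\frac{\norm{x-x_\star}^2}{\Delta_n^2}\right)=\gamma\max_{0\leq s\leq\bar s}\left\{s\norm{x-x_\star}^2+2Y(s)\Delta_n^2\right\}.
\end{equation*}
The second expression shows that
\begin{equation}
\label{eq:order}
Q_0(x)\geq Q_1(x)\geq\dots\geq Q_N(x)\geq m\norm{x-x_\star}^2.
\end{equation}

For $n=0,\dots,N-1$, we extend the restriction of $Q_n$ to $S_n$ into coordinate $n+1$. Wang tilts each tangent plane until its slope reaches the Lipschitz constant. We instead tilt each tangent plane until it vanishes at $x_\star$, which produces a cone. Explicitly, given $x\in\R^{N+1}$, let
\begin{equation*}
\alpha^2=\sum_{i\leq n}\left(x^{(i)}-x_\star^{(i)}\right)^2,\qquad\theta=1-\frac{x^{(n+1)}}{\sqrt\epsilon\,\Delta_n},
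\end{equation*}
where superscripts in parentheses denote coordinates, and define
\begin{equation*}
\phi_{n+1}(x)=\begin{cases}
\gamma\Delta_n^2\,\theta\,H\!\left(1+\dfrac{\alpha^2}{\theta^2\Delta_n^2}\right)&\text{if }0<\theta\leq1,\\[6pt]
0&\text{if }\theta=\alpha=0,\\
+\infty&\text{otherwise}.
\end{cases}
\end{equation*}
This function depends only on the first $n+1$ coordinates, vanishes at $x_\star$, and equals $Q_n$ on $S_n$. We glue the pieces and then take a Moreau envelope, a smoothing device used for lower bounds in~\cite{guzman}:
\begin{equation*}
\phi(x)=\max\left\{\phi_1(x),\dots,\phi_N(x),\,m\norm{x-x_\star}^2\right\},\qquad
\fhard(y)=\min_x\left\{\phi(x)+\tfrac12\norm{x-y}^2\right\}.
\end{equation*}
Recall that for a closed proper convex function $\phi$, the last minimum is attained at a unique point $\prox_\phi(y)$. The envelope is convex, and its gradient $y-\prox_\phi(y)$ is $1$-Lipschitz~\cite{moreau}.

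\begin{lemma}
\label{lem:member}
The instance $(\fhard,0)$ belongs to $\cU_{\mu,1,1}$, with minimizer $x_\star$ and optimal value $0$.
\end{lemma}
\begin{proof}
On the slab $0\leq\theta\leq1$, the function $\phi_{n+1}$ is the supremum over $s\in(0,\bar s]$ of
\begin{equation*}
\gamma\left(s\,\alpha^2/\theta+\theta\Delta_n^2\left(s+2Y(s)\right)\right).
\end{equation*}
Here $\alpha^2/\theta$ is the closed convex quadratic-over-linear function, which at $\theta=0$ equals $0$ if $\alpha=0$ and $+\infty$ otherwise. Thus $\phi$ is closed and convex, with $\phi(x_\star)=0$. It follows that $\fhard$ is convex and $1$-smooth, with $\fhard(x_\star)\leq0$. Furthermore,
\begin{equation*}
\fhard(y)\geq\min_x\left\{m\norm{x-x_\star}^2+\tfrac12\norm{x-y}^2\right\}=\frac m{1+2m}\norm{y-x_\star}^2=\frac\mu2\norm{y-x_\star}^2.
\end{equation*}
Lastly, $\norm{x_\star}=\Delta_0=1$.
\end{proof}

The next lemma is the heart of the argument. It shows that a proximal step from $S_n$ cannot descend far enough along the cone $\phi_{n+1}$ to uncover a later piece.

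\begin{lemma}
\label{lem:chain}
If $0\leq n\leq N-1$ and $y\in S_n$, then $\nabla\fhard(y)\in S_{n+1}$.
\end{lemma}
\begin{proof}
Let $\Phi=\max\{\phi_1,\dots,\phi_{n+1}\}$ and $x=\prox_\Phi(y)$. Since $\Phi$ depends only on the first $n+1$ coordinates, $x\in S_{n+1}$. We will prove that
\begin{equation}
\label{eq:dominate}
\phi_{n+1}(x)\geq Q_{n+1}(x).
\end{equation}
This suffices. Indeed, $\phi_{j+1}(x)=Q_j(x)$ for $n+1\leq j\leq N-1$, so \eqref{eq:order} and \eqref{eq:dominate} give $\phi(x)=\Phi(x)$. As $\phi\geq\Phi$ everywhere, we get $x=\prox_\phi(y)$, and hence $\nabla\fhard(y)=y-x\in S_{n+1}$.

Let $\alpha$ and $\theta\in[0,1]$ be the quantities defining $\phi_{n+1}(x)$, which is finite. Put $r=1+\alpha^2/(\theta\Delta_n)^2$, with $r=1$ if $\alpha=0$.

We first bound $1-\theta$. Vary coordinate $n+1$ of $x$, that is, vary $\theta$ with $\alpha$ fixed. The pieces $\phi_1,\dots,\phi_n$ do not change, and the proximal term equals $\frac12\epsilon\Delta_n^2(1-\theta)^2$ plus a constant. If $\theta<1$, the right derivative of $\phi_{n+1}$ in $\theta$ is
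\begin{equation*}
\gamma\Delta_n^2\left(H(r)-2(r-1)H'(r)\right)\leq2\gamma\Delta_n^2w(r),
\end{equation*}
by Lemma~\ref{lem:intercept}. The right derivative of $\Phi$ obeys the same positive bound. Optimality of $x$ therefore gives
\begin{equation}
\label{eq:theta}
1-\theta\leq\frac{2\gamma}\epsilon\,w(r),
\end{equation}
which also holds when $\theta=1$. In particular, $\theta\geq1-2\gamma/\epsilon>0$.

Next, let $r_+=\norm{x-x_\star}^2/\Delta_{n+1}^2$. Since $\norm{x-x_\star}^2=\alpha^2+\theta^2\epsilon\Delta_n^2+\Delta_{n+1}^2$, we have
\begin{equation*}
r_+=1+\theta^2\left(r/\rho-1\right)\in[1,r/\rho].
\end{equation*}
Solving this relation for $r$ gives the first of the following two formulas, and $\epsilon=1-\rho$ gives the second:
\begin{equation*}
\theta r-\rho r_+=\rho(1-\theta)\left(\frac{r_+-1}\theta-1\right)\geq-\rho(1-\theta)(2-r_+),\qquad\theta-\rho=\theta\epsilon-\rho(1-\theta).
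\end{equation*}
Write $s_+=s(r_+)$ and $w_+=w(r_+)$. Using $H(r)\geq s_+r+2w_+^2$, we obtain
\begin{align*}
\frac{\phi_{n+1}(x)-Q_{n+1}(x)}{\gamma\Delta_n^2}&=\theta H(r)-\rho H(r_+)\\
&\geq s_+(\theta r-\rho r_+)+2w_+^2(\theta-\rho)\\
&\geq2\theta\epsilon w_+^2-\rho(1-\theta)\left(2w_+^2+(2-r_+)s_+\right)\\
&\geq2w_+\left(\theta\epsilon w_+-(1-\theta)\right).
\end{align*}
The last line applies Lemma~\ref{lem:intercept} at $r_+$ and uses $\rho\leq1$. Finally, $w_+\geq w(r/\rho)$, so \eqref{eq:small} and \eqref{eq:theta} give $\theta\epsilon w_+\geq\frac{2\gamma}\epsilon w(r)\geq1-\theta$. This proves \eqref{eq:dominate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The instance is admissible by Lemma~\ref{lem:member}. By Lemma~\ref{lem:chain} and induction, all gradients that a span method receives in its first $n$ rounds lie in $S_n$. Hence $x_n\in S_n$ and $\norm{x_n-x_\star}^2\geq\Delta_n^2=\rho^n$.

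For general deterministic methods, we use the classical resisting rotation~\cite{ny}. Let $d=(K+2)(N+1)$. For a matrix $U$ with orthonormal columns $u_1,\dots,u_{N+1}\in\R^d$, set
\begin{equation*}
f_U(x)=\fhard(U^\top x)+\frac\mu2\norm{x-UU^\top x}^2.
\end{equation*}
The two terms act on orthogonal subspaces, so $(f_U,0)\in\cU_{\mu,1,1}$ with minimizer $Ux_\star$. If $x$ is orthogonal to $u_{n+1},\dots,u_{N+1}$, then Lemma~\ref{lem:chain} shows that $f_U(x)$ and $\nabla f_U(x)$ are determined by $x$ and $u_1,\dots,u_{n+1}$.

We choose the columns one at a time, for $n=0,\dots,N$. After $n$ rounds, the output $x_n$ and the next $K$ queries are determined by $u_1,\dots,u_n$. Choose $u_{n+1}$ orthogonal to these columns and to all outputs and queries determined so far. This imposes fewer than $d$ linear constraints. All answers are then consistent with the final function $f_U$, and $U^\top x_n\in S_n$. We conclude that $\norm{x_n-Ux_\star}\geq\norm{U^\top x_n-x_\star}\geq\Delta_n$.
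\end{proof}

Combining the three theorems gives the following summary.

\begin{corollary}
The supremum of the exponents attainable on $\cU_{\mu,L,D}$ with some fixed number of queries per round equals $\beta_\star$. For every fixed $K\geq1$, the supremum of the attainable exponents on each of $\cF_{\mu,L,D}$ and $\cU_{\mu,L,D}$ lies in $[2\sqrt2-2,\beta_\star]$. In particular, for all large $\kappa$ there is no constant $C$ such that deterministic first-order methods can guarantee
\begin{equation*}
f(x_n)-f_\star\leq C\left(1-1/\sqrt\kappa\right)^nLD^2
\end{equation*}
for all $n$ on either class.
\end{corollary}

\section{Open questions}

Three questions remain.
\begin{itemize}
\item \textbf{One query per round}: The optimal sequential exponent lies between $0.828$ and $0.856$. Lower bounds based only on the property in Lemma~\ref{lem:chain} are insensitive to $K$. By Theorem~\ref{thm:relay}, they cannot narrow this interval on $\cU_{\mu,L,D}$.
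\item \textbf{Multiple minimizers}: The analysis of \Relay{} needs all sequences to share one reference point. We do not know whether exponents close to $\beta_\star$ are attainable on all of $\cF_{\mu,L,D}$.
\item \textbf{Randomization}: Theorem~\ref{thm:lower} covers randomized span methods, but not randomized methods that leave the span of the observed gradients.
\end{itemize}

{\small
\begin{thebibliography}{99}

\bibitem{adlr}
J.-F. Aujol, C. Dossal, H. Labarri\`ere, and A. Rondepierre.
Heavy ball momentum for non-strongly convex optimization.
arXiv preprint, 2024.

\bibitem{adr}
J.-F. Aujol, C. Dossal, and A. Rondepierre.
Convergence rates of the heavy-ball method under the \L{}ojasiewicz property.
\emph{Mathematical Programming}, 198, 2023.

\bibitem{bolte}
J. Bolte, T. P. Nguyen, J. Peypouquet, and B. W. Suter.
From error bounds to the complexity of first-order descent methods for convex functions.
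\emph{Mathematical Programming}, 165, 2017.

\bibitem{drori26}
Y. Drori.
Exact oracle complexity for function-value suboptimality under weighted initial conditions.
arXiv:2609.33360, 2026.

\bibitem{droritaylor}
Y. Drori and A. Taylor.
On the oracle complexity of smooth strongly convex minimization.
\emph{Journal of Complexity}, 68, 2022.

\bibitem{flajolet}
P. Flajolet and R. Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{gjp}
B. Grimmer, S. Jo, and C. Park.
On minimax optimality and uniqueness of fixed-step first-order methods for smooth convex optimization.
arXiv:2609.07671, 2026.

\bibitem{guzman}
C. Guzm\'an and A. Nemirovski.
On lower complexity bounds for large-scale smooth convex optimization.
\emph{Journal of Complexity}, 31, 2015.

\bibitem{ogm}
D. Kim and J. A. Fessler.
Optimized first-order methods for smooth convex minimization.
\emph{Mathematical Programming}, 159, 2016.

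\bibitem{moreau}
J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
\emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 93, 1965.

\bibitem{necoara}
I. Necoara, Yu. Nesterov, and F. Glineur.
Linear convergence of first order methods for non-strongly convex optimization.
\emph{Mathematical Programming}, 175, 2019.

\bibitem{nemirovski}
A. Nemirovski.
On parallel complexity of nonsmooth convex optimization.
\emph{Journal of Complexity}, 10, 1994.

\bibitem{ny}
A. Nemirovski and D. Yudin.
\emph{Problem Complexity and Method Efficiency in Optimization}.
Wiley, 1983.

\bibitem{nesterov}
Yu. Nesterov.
\emph{Introductory Lectures on Convex Optimization}.
Kluwer, 2004.

\bibitem{ppr}
C. Park, J. Park, and E. K. Ryu.
Factor-$\sqrt2$ acceleration of accelerated gradient methods.
\emph{Applied Mathematics \& Optimization}, 88, 2023.

\bibitem{item}
A. Taylor and Y. Drori.
An optimal gradient method for smooth strongly convex minimization.
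\emph{Mathematical Programming}, 199, 2023.

\bibitem{tmm}
B. Van Scoy, R. A. Freeman, and K. M. Lynch.
The fastest known globally convergent first-order method for minimizing strongly convex functions.
\emph{IEEE Control Systems Letters}, 2, 2018.

\bibitem{wang}
A. L. Wang.
Optimal subgradient methods for Lipschitz convex optimization with error bounds.
arXiv preprint, December 2025.

\end{thebibliography}
}

\appendix

\section{Proof of Lemma~\ref{lem:constant}}

Comparing \eqref{eq:series} with the Catalan recursion gives $0<b_n\leq(4/3)^n$, so $s_\star>0$. The coefficient of $s^n$ on the left of \eqref{eq:odeB} is
\begin{equation*}
(2n+1)b_n-\sum_{i+j=n}(2j+1)b_ib_j=(2n+1)b_n-(n+1)\sum_{i+j=n}b_ib_j.
\end{equation*}
This equals $1$ for $n=1$ and $0$ otherwise, which proves \eqref{eq:odeB}. The equation forces $B<1$ on $[0,s_\star)$. Since $B(s)\geq s/3$, we get $s_\star\leq3$.

Suppose that $B(s)$ tends to a limit $b<1$ as $s\uparrow s_\star$. The equation $B'=\frac1{2s}\left(\frac s{1-B}-B\right)$ has an analytic right side near $(s_\star,b)$, so $B$ continues analytically across $s_\star$. This contradicts Pringsheim's theorem, which states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $R$~\cite[Theorem IV.6]{flajolet}. Thus $B$ increases to $1$.

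By \eqref{eq:odeB}, $(sY)'=(1-B)^2-2s(1-B)B'=1-B-s$, which is \eqref{eq:odeY}. Integrating gives
\begin{equation*}
Y(s)=1-\frac s2-\sum_{n\geq1}\frac{b_n}{n+1}s^n,
\end{equation*}
so $Y$ is decreasing and strictly concave.

It remains to bound $s_\star$. Let $P:[0,1]\to[0,s_\star]$ be the inverse of $B$, extended by continuity. By \eqref{eq:odeB}, on $(0,1)$ we have $P(x)>x(1-x)$ and
\begin{equation*}
P'(x)=F(x,P(x)),\qquad\text{where}\quad F(x,s)=\frac{2s(1-x)}{s-x(1-x)}.
\end{equation*}
We compare $P$ with the polynomials
\begin{equation*}
P_\lambda(x)=3x-\frac95x^2+\frac{x^3}{15}+\frac{x^4}{10}+\lambda x^3\left(\frac13-\frac x2+\frac{x^2}5\right),\qquad\lambda\geq0.
\end{equation*}
The last factor is positive on $[0,1]$, so $P_\lambda(x)\geq3x-\frac95x^2>x(1-x)$ on $(0,1]$. With $q=1+\frac25x+\lambda x^2$, we have $P_\lambda'=(1-x)\left(2+(1-x)q\right)$. Hence $P_\lambda'-F(x,P_\lambda)$ has the same sign on $(0,1)$ as $R_\lambda=qP_\lambda/x-2-(1-x)q$. Expanding,
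\begin{equation*}
\frac{R_\lambda}{x^2}=-\frac{19}{75}+\frac{19}{150}x+\frac{x^2}{25}+\lambda\left[\frac{P_\lambda}x+\left(1+\frac25x\right)\left(\frac13-\frac x2+\frac{x^2}5\right)-(1-x)\right].
\end{equation*}
For $\lambda=0$ this is negative on $(0,1)$. The bracket is at least $\frac73-\frac{13}{10}x$, so for $\lambda=\frac18$ the expression is at least $\frac{23}{600}-\frac{43}{1200}x>0$.

The function $F(x,s)$ is decreasing in $s>x(1-x)$. Therefore each of $P_0-P$ and $P-P_{1/8}$ is decreasing wherever it is positive. Both vanish at $0$, so $P_0\leq P\leq P_{1/8}$. Evaluating at $x=1$ gives
\begin{equation*}
\frac{41}{30}\leq s_\star\leq\frac{329}{240},\qquad\text{and thus}\qquad0.854<\beta_\star<0.8554.
\end{equation*}
This completes the proof.\qed

\section{Proof of Lemma~\ref{lem:profile}}

As $\sigma\uparrow s_\star$, we have $\sigma+2Y(\sigma)\to s_\star<1/\beta^2$. Fix $\sigma\in(0,s_\star)$ with $\sigma+2Y(\sigma)<1/\beta^2$. Let $a$ solve
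\begin{equation*}
a'=a\left(1-B(a^2)\right)\quad\text{on }(-\infty,0],\qquad a(0)=\sqrt\sigma.
\end{equation*}
Since $1-B(\sigma)\leq a'/a\leq1$, the function $a$ is increasing and tends to $0$ as $t\to-\infty$. Then $a'/a\to1$, so both $a$ and $a'$ are $O(e^{3t/4})$ as $t\to-\infty$.

Differentiating and using \eqref{eq:odeB} gives $a''=a'-a^3$. Consequently,
\begin{equation*}
\frac d{dt}\left[e^{-t}\left(2a'^2+a^4\right)\right]=e^{-t}\left(2a'^2-a^4\right),\qquad\text{so}\qquad\int_{-\infty}^0e^{-t}\left(2a'^2-a^4\right)dt=2\sigma Y(\sigma)+\sigma^2.
\end{equation*}
Set $k=a/\sqrt\sigma$ on $(-\infty,0]$ and $k=1$ on $[0,\infty)$. Let $I=\int_\R e^{-t}k^4\,dt\geq1$ and $J=\int_\R e^{-t}k'^2\,dt$. The identity above reads $2\sigma J-\sigma^2(I-1)=2\sigma Y(\sigma)+\sigma^2$. Hence
\begin{equation*}
2J=\sigma I+2Y(\sigma)\leq\left(\sigma+2Y(\sigma)\right)I<I/\beta^2.
\end{equation*}

Finally, for $t_0<0$, replace $k$ by zero on $(-\infty,t_0-1]$ and by the linear interpolant on $[t_0-1,t_0]$. This changes $I$ and $J$ by $O(e^{t_0/2})$, so the strict inequality persists when $t_0$ is sufficiently negative. Translating $t_0-1$ to the origin multiplies $I$ and $J$ by the same factor and gives the required function, with $T=1-t_0$.\qed

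\end{document}
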